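\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\PP}[1]{\mathsf{P}(#1)}
\newcommand{\h}[1]{\mathsf{H}(#1)}
\newcommand{\rh}[1]{\mathsf{RH}(#1)}
\newcommand{\lin}{\multimap}
\newcommand{\eps}{\varepsilon}
\newcommand{\Let}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\llan}{\langle\!\langle}
\newcommand{\rran}{\rangle\!\rangle}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Linear Higher-Order Recursion Is Sequential Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forbidding contraction on functions is known to reduce higher-order recursion to first-order recursion, as far as representable functions are concerned. This paper determines what it does to running time. For simply typed recursive programs over words there are, up to polylogarithmic factors, exactly two possibilities. If functions cannot be contracted, the language has the speed of multitape Turing machines, even when words are shared at unit cost. If a single function type can be contracted, or if trees are added, it has the speed of random access machines. On an on-line problem, the gap between the two is nearly quadratic. The main step is to show that linearity forces locality of reference at every scale. It follows that a linear higher-order program running for $t$ steps has circuits of size $\tO(t)$ and can be simulated in space $\tO(\sqrt t)$, and that linear ramified recursion captures polynomial time exponent by exponent.
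\end{abstract}

\section{Introduction}

Implicit computational complexity describes complexity classes by restrictions on the shape of programs. Higher types make the resulting languages more convenient, and linearity is the usual way of keeping them under control~\cite{Hofmann00,BNS00}. Dal Lago~\cite{DalLago05} drew from Hofmann's work the question of whether linear higher-order recursion is any stronger than first-order recursion. He showed that System $\mathsf T$ without contraction on functions represents just the primitive recursive functions (see also~\cite{KPP21}). He also showed that its ramified version represents the polytime or the elementary functions, according to whether contraction is granted to words or to trees.

These results concern classes that are closed under polynomial slowdown. A stated purpose of the field, however, is to obtain languages in which good \emph{algorithms} can be written, and for this purpose a quadratic slowdown matters. The question should therefore be asked again about time. Can a linear higher-order program be made first-order without losing its speed? Is any speed lost by giving up contraction? The known invariance theorems~\cite{DLM12} relate reduction steps to machine steps up to a polynomial. For Turing machines, the best general bound we are aware of is essentially quadratic, and is obtained by passing through a random access machine (RAM)~\cite{CR73}.

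We answer both questions for simply typed call-by-value programs over words, with general recursion. \emph{Without contraction on functions, these programs are equivalent to multitape Turing machines up to polylogarithmic factors. With contraction on any one function type, they are equivalent to RAMs.} Thus linear higher types can be eliminated almost for free, while contraction cannot: there is an on-line problem that takes nearly linear time with it and nearly quadratic time without it. For comparison, the separations known for mutation~\cite{Pippenger97} and for first-class control~\cite{HLL20} are by a factor logarithmic in the running time.

The substantial direction is the simulation on tapes. Linear closures can be joined in constant time, can be arranged in search trees, and can hold many pointers into long shared words. None of this looks sequential. We prove that the types nevertheless force a strong form of locality. For a program without contraction, the ordinary environment machine, allocating cells consecutively, incurs only $O(t/b+1)$ cache misses in $t$ steps. This holds for every block size $b$, with a cache of a constant number of blocks. In the terminology of~\cite{FLPR99}, every such program is cache-oblivious and has the cost of a scan. Blelloch and Harper~\cite{BH13} analyze the cache behavior of individual functional algorithms; here the bound follows from typability alone.

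Our starting point comes from the geometry of interaction: control crosses a linearly typed interface a bounded number of times. Clairambault and Murawski~\cite{CM19} used this to translate affine recursion schemes into bounded-visit tree stack automata, and related translations exist for transducers~\cite{NV25,DNP26}. Lemma~\ref{lem:cross} is a call-by-value form of that principle. The automata in those translations have finite control, whereas our programs compute with unbounded data and are Turing complete. We also use standard techniques: tree clustering~\cite{Frederickson85}, tape zones of doubling size~\cite{HS66}, memoization for persistent structures~\cite{Okasaki98}, the logarithmic method~\cite{BS80}, and Hennie's lower bound argument for on-line machines~\cite{Hennie66}.

Section~\ref{sec:syntax} presents the language. Section~\ref{sec:sub} defines its subsystems and states the main theorem. Section~\ref{sec:geom} studies the shape of runs, and Section~\ref{sec:cost} derives the upper bounds. Section~\ref{sec:embed} contains the converse simulations and the separation.

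\section{Syntax}\label{sec:syntax}

Types are given by $A::=\B\mid A\lin A$, where $\B$ is the type of binary words. We name all intermediate results, which changes the length of a call-by-value evaluation by a constant factor only. With $\sigma$ ranging over $\{0,1\}$, terms are
\begin{align*}
M&::=x\ \mid\ \Let{x}{E}{M}\ \mid\ \mathsf{case}\ x\ \mathsf{of}\ (M,\ y.M,\ y.M),\\
E&::=\eps\ \mid\ \sigma y\ \mid\ \lambda y.M\ \mid\ y\,z\ \mid\ f\ \mid\ \mathsf{read}\ \mid\ \mathsf{write}_\sigma .
\end{align*}
The branches of a $\mathsf{case}$ correspond to $\eps$, $0y$ and $1y$. The expression $\mathsf{read}$ returns the next input bit as a one-letter word, or $\eps$ at the end of the input. The expression $\mathsf{write}_\sigma$ emits a bit and returns $\eps$.

A \emph{program} is a finite family of mutually recursive definitions $f:A_f=M_f$, together with a main term of type $\B$. These terms are simply typed and have no free variables. Names $f$ are not variables and may be used freely. Outside the definition of the machine we use ordinary nested notation.

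Programs run on the usual environment machine, whose heap has three kinds of immutable \emph{cells}. A \emph{letter} $[\sigma,w]$ holds a bit and a word, a word being $\eps$ or a pointer to a letter. A \emph{closure} is $[\lambda u.N,\rho]$ and a \emph{frame} is $[u.N,\rho,\kappa]$. Here $\rho$ is an environment, and $\kappa$ is either null or a pointer to a frame. Environments are always restricted to the free variables of the term they accompany. A \emph{state} is a triple $\langle M,\rho,\kappa\rangle$. Three kinds of steps transfer control:
\[
\begin{array}{lrcl}
\textit{call}&\langle\Let{x}{y\,z}{M},\rho,\kappa\rangle&\to&
 \langle N,\rho'[u\mapsto\rho(z)],[x.M,\rho,\kappa]\rangle,\\
\textit{unfolding}&\langle\Let{x}{f}{M},\rho,\kappa\rangle&\to&
 \langle M_f,\emptyset,[x.M,\rho,\kappa]\rangle,\\
\textit{return}&\langle x,\rho,[u.N,\rho',\kappa']\rangle&\to&
 \langle N,\rho'[u\mapsto\rho(x)],\kappa'\rangle,
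\end{array}
\]
where $\rho(y)=[\lambda u.N,\rho']$ in the first rule. The first two rules allocate a frame. Every other $\mathsf{let}$ allocates at most one cell and binds its variable. A $\mathsf{case}$ reads at most one letter and enters a branch. A return with null $\kappa$ halts the machine.

\emph{Time} is the number of steps, so passing or sharing a value costs one step whatever its size. We view words as stacks: $\sigma y$ is a \emph{push} and $\mathsf{case}$ is a \emph{pop}. Throughout, $\log t$ means $\log_2(t+2)$, the notation $\tO$ hides polylogarithmic factors, and constants may depend on the program but on nothing else.

\section{Subsystems}\label{sec:sub}

Let $\D$ be a set of types. The system $\PP\D$ consists of the programs in which each variable whose type is not in $\D$ occurs at most once. In a $\mathsf{case}$ we count the scrutinee and the maximum over the three branches. Weakening is always allowed. We put $\W=\{\B\}$. Thus $\PP\emptyset$ has no contraction, $\PP\W$ shares words but not functions, and every other $\D$ contains a function type. We also consider the extension of $\PP\D$ \emph{with trees}. It has an additional base type of binary trees with bit labels, with constructors and case analysis.

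The system $\h\W$ of~\cite{DalLago05} is System $\mathsf T$, under weak call-by-value reduction, with contraction on word algebras only. On binary words its recursor reduces by
\[
(\sigma w)\llan M_0,M_1,M_\eps\rran\to M_\sigma\,w\,(w\llan M_0,M_1,M_\eps\rran),
\qquad \eps\llan M_0,M_1,M_\eps\rran\to M_\eps,
\]
and the free variables $\vec y$ of $M_0,M_1,M_\eps$ must be words. In the ramified subsystem $\rh\W$, base types carry tiers, and the tier of the recurrence argument must exceed every tier in the result type. Conditionals are not subject to this constraint.

When all data are words, $\h\W$ embeds in $\PP\W$. Erase tiers, code other alphabets in binary, and replace each recursor by a definition
\[
f=\lambda\vec y.\lambda x.\ \mathsf{case}\ x\ \mathsf{of}\ (M_\eps,\ w.M_0\,w\,(f\,\vec y\,w),\ w.M_1\,w\,(f\,\vec y\,w)).
\]
Each redex activates one piece of code of bounded size, so the overhead is constant, apart from reading the argument and writing the result. All our upper bounds for $\PP\W$ therefore apply to $\h\W$ and $\rh\W$ over words.

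We compare programs with machines having the same two instructions for input and output. A Turing machine has finitely many one-dimensional tapes. A RAM is a Turing machine with an additional array of bits, initially zero. It reads and writes the array in one step, at the address held on a special tape, and the addresses used in its first $t$ steps have length $O(\log t)$. The usual random access models agree with this one up to polylogarithmic factors~\cite{GS89}.

One device \emph{simulates} another \emph{with overhead} $g$ if, on every input, it performs the same sequence of reads and writes, and reproduces those of the first $t$ steps, halting included, within $t\,g(t)$ steps. Two models are \emph{equivalent} if each device of either is simulated by a device of the other with polylogarithmic overhead.

\begin{theorem}[Dichotomy]\label{thm:main}
For every set $\D$ of types, $\PP\D$ is equivalent to the model shown below.
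\begin{center}\upshape
\begin{tabular}{|l|c|c|c|}\hline
 & $\D=\emptyset$ & $\D=\W$ & any other $\D$\\ \hline\hline
words only & Turing machines & Turing machines & RAMs\\ \hline
with trees & RAMs & RAMs & RAMs\\ \hline
\end{tabular}
\end{center}
Moreover, there is an on-line problem which every system in a RAM entry solves in time $\tO(N)$ on inputs of length $N$, and which requires time $N^2/\log^{O(1)}N$ in $\PP\W$.
\end{theorem}

The exponent $2$ is optimal, since a Turing machine simulates $t$ steps of a RAM in time $\tO(t^2)$ by keeping a list of all writes.

\section{The Geometry of a Run}\label{sec:geom}

Fix a program of $\PP\W$ with $s$ subterm occurrences, and consider the first $t$ steps of one of its runs.

Each unfolding of a name $f$ creates an \emph{instance}, of type $A_f$. There is also a root instance, for the main term. Every state and every cell has an instance as its \emph{owner}:
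\begin{itemize}
\item The initial state is owned by the root.
\item A step, and the cell it allocates, have the owner of the state from which the step starts.
\item After a call or a return, the state has the owner of the closure or frame just read.
\item After an unfolding, the state is owned by the new instance, which becomes a child of the previous owner.
\item Other steps leave the owner of the state unchanged.
\end{itemize}
The instances form a tree $\mathcal T$ with at most $t+1$ nodes. A single call or return may jump between distant nodes of $\mathcal T$.

\begin{lemma}\label{lem:once}
The current state and the closures and frames reachable from it form a tree under the pointer relation. Each instance owns at most $s$ steps, and so has at most $s$ children.
\end{lemma}
\begin{proof}
Variables of function type are not contracted. Hence each step passes a pointer to a closure on to at most one place, and the rules do the same with pointers to frames. This proves the first claim. A closure or frame becomes unreachable when it is read, so it is read at most once.

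The states owned by an instance carry subterms of the body of its definition. The body itself is entered once. A proper subterm is entered either by the step executing the term immediately above it, or by reading the closure or frame allocated by that step. By induction on depth, each subterm is entered at most once.
\end{proof}

Removing an edge divides $\mathcal T$ into two \emph{sides}. A step \emph{crosses} the edge if the owners of the states before and after it lie on different sides. Put $\|\B\|=0$ and $\|A\lin C\|=\|A\|+\|C\|+2$.

\begin{lemma}[Crossing]\label{lem:cross}
The edge between an instance $v$ of type $A_f$ and its parent is crossed by at most $\|A_f\|+2$ steps.
\end{lemma}
\begin{proof}
In the pointer tree of Lemma~\ref{lem:once}, give weight $\|A\|$ to a pointer to a closure of type $A$. Give weight $\|A\|+1$ to a pointer to a frame that expects a value of type $A$. Let $\Phi$ be the total weight of the pointers whose two ends have owners on different sides. Before $v$ is created, $\Phi=0$. The unfolding that creates $v$ crosses the edge and makes $\Phi=\|A_f\|+1$. No other unfolding crosses the edge.

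A step that does not cross the edge can delete pointers, create pointers within one side, and move a pointer to another holder on the same side. It does not increase $\Phi$.

Consider a crossing call of a closure of type $A\lin C$. The pointer to the closure disappears, which lowers $\Phi$ by $\|A\|+\|C\|+2$. The argument contributes at most $\|A\|$, and the pointer to the new frame contributes $\|C\|+1$. Every other surviving pointer has a holder with the same owner as before. So $\Phi$ decreases.

A crossing return of a value of type $A$ lowers $\Phi$ by $\|A\|+1$ and raises it by at most $\|A\|$. Again $\Phi$ decreases. Since $\Phi\ge0$, the bound follows.
\end{proof}

Suppose $\mathcal T$ is partitioned into connected sets, called \emph{regions}. A region owns what its instances own. A \emph{visit} is a maximal interval of consecutive steps owned by one region. A region \emph{holds} the words in the environments of its states, closures and frames. If a call or return leads from one region to another and its argument or result is a word, that word is \emph{exported} by the first region and \emph{imported} by the second. By the rules of the machine, words pass between regions in no other way.

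\begin{lemma}[Regions]\label{lem:regions}
For every integer $b\ge1$, the tree $\mathcal T$ has a partition into $O(t/b+1)$ regions such that each region
\begin{enumerate}
\item owns at most $sb$ steps, which form $O(1)$ visits;
\item reads $O(1)$ closures and frames that it does not own;
\item imports and exports $O(1)$ words.
\end{enumerate}
In particular, every word held by a region is obtained from $\eps$, or from one of its imported words, by at most $sb$ of its own pushes and pops.
\end{lemma}
\begin{proof}
Repeatedly choose a lowest node whose remaining subtree has at least $b$ nodes, mark it, and set that subtree aside. At most $(t+1)/b$ nodes are marked, and the components of the unmarked nodes have fewer than $b$ nodes each. Now also mark the lowest common ancestors of all pairs of marked nodes. This at most doubles the number of marks, and the marked set is then closed under lowest common ancestors.

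Take as regions the single marked nodes and the components of the unmarked ones. Degrees are at most $s+1$, so there are $O(t/b+1)$ regions. An unmarked component has at most one edge leaving it upwards. It has at most one leaving it downwards, since otherwise it would contain the lowest common ancestor of two marked nodes. Thus every region has $O(1)$ boundary edges.

A step entering or leaving a region crosses one of its boundary edges. By Lemma~\ref{lem:cross} there are $O(1)$ such steps. Each carries at most one word, and only these steps read a closure or frame of another region. Lemma~\ref{lem:once} gives the bound $sb$.
\end{proof}

The partition depends on the future of the run. It is used only in the analysis, and none of the simulations below computes it.

\section{On the Complexity of Evaluation}\label{sec:cost}

Divide a memory into aligned \emph{blocks} of $b$ consecutive locations. A sequence of accesses is \emph{$(K,p)$-local at scale $b$} if it can be cut into at most $p$ intervals, each touching at most $K$ blocks. A cache of $K$ blocks with least-recently-used replacement then has at most $Kp$ misses. We first show that locality at all scales suffices for a simulation on tapes, and then prove locality for the two subsystems.

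\begin{proposition}\label{prop:tapes}
Consider $m$ reads and writes to an initially blank memory of $2^J$ locations, each of $\lambda\ge J\ge1$ bits. Suppose the sequence is $(K,p_j)$-local at scale $2^j$ for every $j<J$, where $p_j\ge1$. A Turing machine that is given $J$, $K$ and $\lambda$ can serve the accesses on-line in total time
\[
O\Big(K\lambda m+K^2\lambda\sum_{j<J}2^jp_j\Big).
\]
\end{proposition}
\begin{proof}
One tape is divided into zones $Z_0,\dots,Z_J$, in this order. The zone $Z_J$ holds the whole memory. For $j<J$, the zone $Z_j$ has room for $K$ blocks of size $2^j$, with their addresses, and is initially empty. We maintain two invariants. Each block in $Z_j$, for $j<J$, is a half of a block in $Z_{j+1}$. The current value of a location is in the first zone that contains it.

To access a location $a$, find the first zone $Z_j$ containing it. If some zone before $Z_j$ is full, let $Z_l$ be the last such zone. For $i=0,\dots,l$ in turn, write the blocks of $Z_i$ back into $Z_{i+1}$ and empty $Z_i$. Call this an \emph{overflow at $l$}. All zones before $Z_j$ now have room. For $i=j-1,\dots,0$, load the block of $a$ from $Z_{i+1}$ into $Z_i$. Finally perform the access in $Z_0$. The invariants are preserved.

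At an overflow at $l$, the zone $Z_l$ contains $K$ blocks, each accessed since the zone was last emptied, and the present access is to a further block. So two overflows at $l$ cannot belong to the same interval of the partition for scale $2^l$, and there are at most $p_l$ of them. Therefore $Z_j$ is emptied at most $\sum_{l\ge j}p_l$ times and receives at most $2K\sum_{l\ge j}p_l$ blocks.

The zones $Z_0,\dots,Z_{j+1}$ occupy $O(K\lambda2^j)$ squares. With an auxiliary tape, a load into $Z_j$ takes $O(K\lambda2^j)$ steps, including the search that caused it and the eventual write-back. The loads cost in all
\[
O\Big(K^2\lambda\sum_{j<J}2^j\sum_{j\le l<J}p_l\Big)=O\Big(K^2\lambda\sum_{l<J}2^lp_l\Big).
\]
This also covers initialization. An access within $Z_0$ takes $O(K\lambda)$ steps.
\end{proof}

\subsection{$\PP\emptyset$ and Scanning}

Let the machine of Section~\ref{sec:syntax} store one cell per location, in order of allocation.

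\begin{theorem}[Locality]\label{thm:local}
For every program of $\PP\emptyset$ there is a constant $K$ such that, for all $t$ and $b$, the heap accesses in the first $t$ steps of any run are $(K,O(t/b+1))$-local at scale $b$.
\end{theorem}
\begin{proof}
Take the regions of Lemma~\ref{lem:regions}. A visit allocates at most $sb$ consecutive cells, so the cells owned by a region lie in $O(1)$ blocks. The same holds for the closures and frames of other regions that it reads. It remains to account for the letters of imported words.

Whenever a word is exported, call the set of its letters that have never been exported before a \emph{segment}. A segment is a top part of the word, and it is owned by the exporting region. It thus lies in $O(1)$ blocks. Addresses decrease along a word, so a segment splits into $O(1)$ \emph{pieces}, each a chain of consecutive letters inside one block. The pieces are disjoint, there are $O(t/b+1)$ of them, and every letter of an imported word belongs to one.

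Cut the sequence of accesses at the end of each visit, and after each read of the bottom letter of a piece. Without contraction a letter is read at most once, so there are $O(t/b+1)$ cuts. A region reads the letters of an imported word in order, starting from the top. Between two cuts, its reads from that word therefore stay in one piece. It has $O(1)$ imported words, so each interval touches $O(1)$ blocks.
\end{proof}

\subsection{$\PP\W$ and Shared Words}

Theorem~\ref{thm:local} fails for $\PP\W$, because a word whose letters were allocated far apart can now be scanned many times. Copying a word whenever it is shared is too expensive. We change the representation of words so that letters are gathered into arrays as they become buried. Letters are no longer stored as cells, but we continue to refer to them in the analysis.

Assume that $t$ is known in advance and that a location holds $O(\log t)$ bits. Identify a letter $y$ with the word it heads, write $|y|$ for the length of that word, and number its positions $1,\dots,|y|$ from the bottom. A \emph{dyadic interval} of level $i$ has the form $(k2^i,(k+1)2^i]$ with $k\ge0$.

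When $2^i$ divides $|y|$, the \emph{chunk} $C_i(y)$ is a contiguous array with the bits of $y$ at the positions $(|y|-2^i,|y|]$. This interval is its \emph{range} and $y$ is its \emph{top}. Chunks are built on demand. The header of $C_i(y)$ holds a pointer to $C_{i+1}(y)$, which is null until that chunk is built.

A dyadic interval $(l,r]$ is \emph{deep} in a word of length $n$ if $r+(r-l)\le n$. A word $w$ of length $n$ is represented by a \emph{directory}. This is a partition of $(0,n]$ into intervals, called \emph{slices}, each with a pointer to a chunk, such that:
\begin{itemize}
\item[(D1)] if a slice points to $C_i(y)$, it is contained in the range of $C_i(y)$ and has the same left endpoint, and $w$ and $y$ have the same letters (as cells) at its positions;
\item[(D2)] every deep interval is contained in a slice.
\end{itemize}
The maximal deep intervals cover $(0,n-1]$. One of level $i$ has its right endpoint in $(n-3\cdot2^i,n-2^i]$, so there are at most two per level. By (D2), a directory has $O(\log t)$ slices. Environments store directories by value, so closures and frames occupy $O(\log t)$ locations each. Closures, frames and chunks are allocated consecutively.

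A pop reads one bit from the last slice and shortens it; empty slices are always dropped. This preserves (D1) and (D2).

A push that creates a letter $z$ builds $C_0(z)$ and adds it as a slice. Let $n=|z|$. The intervals that have just become deep are the $I=(n-2^{i+1},n-2^i]$ with $2^i\mid n$ and $n\ge2^{i+1}$. We treat them in turn. Suppose $I$ is not contained in a slice, so that $i\ge1$. Its two halves were already deep, so each is contained in a slice, and a slice begins at the midpoint of $I$. The midpoint is an odd multiple of $2^{i-1}$. By (D1), this slice is exactly the upper half of $I$ and points to $C_{i-1}(y)$, where $y$ is the letter of $z$ at position $n-2^i$. If the header of that chunk is null, we build $C_i(y)$ by copying the two halves, and set the header. In either case we make $I$ a slice pointing to $C_i(y)$, and shorten the slice below it accordingly.

This preserves (D1). The only boundary it can add is the left endpoint of $I$. A dyadic interval split by that point contains $I$, and so was not contained in a slice before. Hence (D2) holds at the end of the push.

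\begin{lemma}\label{lem:builds}
At most $t/2^i$ chunks of level $i$ are built in the first $t$ steps. A region of Lemma~\ref{lem:regions} builds $O(b/2^i+1)$ of them.
\end{lemma}
\begin{proof}
This is clear for $i=0$, so let $i\ge1$. Because of the headers, each $C_i(y)$ is built at most once. The word whose push builds it has $2^i$ letters above $y$; call them its \emph{witnesses}. A witness determines $y$, as the first letter strictly below it whose length is divisible by $2^i$. Different chunks of level $i$ thus have disjoint sets of witnesses, which gives the first bound.

A word held by a region consists of letters pushed by the region, on top of a suffix of an imported word or of $\eps$. If $y$ is in the upper part, the region owns all the witnesses. This happens at most $sb/2^i$ times. Otherwise $y$ is a letter of an imported word $w$, and $|y|+2^i$ is a multiple of $2^i$ within $sb$ of $|w|$. This leaves $O(b/2^i+1)$ choices of $y$ for each of the $O(1)$ words $w$.
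\end{proof}

In particular, the first $t$ steps use $O(t\log t)$ locations and accesses.

\begin{theorem}\label{thm:shared}
For every program of $\PP\W$ and all $t$ and $b$, the accesses made by this implementation in the first $t$ steps are $\big(O(\log^2t),\,O((t/b)\log t+1)\big)$-local at scale $b$.
\end{theorem}
\begin{proof}
Take the regions of Lemma~\ref{lem:regions}. Call a chunk \emph{long} if its length exceeds $b$, and \emph{short} otherwise. Cut the sequence of accesses at the end of each visit. Also cut it before and after the copying loop of each long chunk, and after every $b$ bits within that loop. By Lemma~\ref{lem:builds}, the number of intervals is
\[
O(t/b+1)+\sum_{b<2^i\le t}\frac t{2^i}\cdot O\Big(\frac{2^i}b\Big)=O\big((t/b)\log t+1\big).
\]
An interval inside such a loop touches $O(1)$ blocks. We show that all the other accesses of a region $R$, taken together, touch $O(\log^2t)$ blocks.

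By Lemma~\ref{lem:builds}, $R$ builds $O(\log t)$ long chunks, and its short chunks, closures and frames occupy $O(b\log t)$ locations. These locations form $O(\log t)$ contiguous stretches, since only long chunks and ends of visits separate them. So they lie in $O(\log t)$ blocks. The $O(1)$ closures and frames of other regions that $R$ reads also lie in $O(\log t)$ blocks.

Next we count the chunks that $R$ accesses but does not build. Let $Y$ be the set of tops of the chunks in the directories that $R$ imports or exports. Then $|Y|=O(\log t)$. An operation on a directory introduces no new top, except the letter just pushed. Hence the top $y$ of any chunk accessed by $R$ is either in $Y$ or is a letter pushed by $R$. In the second case, if $y\notin Y$, then $y$ is never a top in a directory outside $R$, and all chunks with top $y$ are built by $R$. So the chunks in question have their tops in $Y$, and there are $O(\log^2t)$ of them.

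Finally, outside the loops already treated, $R$ touches $O(1)$ blocks of any one chunk. Apart from the header, it reads the chunk only for a pop or to build a short chunk. The position read is then within $2b$ of the length of the current word. That length is within $sb$ of $0$ or of the length of an imported word. The positions read thus lie in $O(1)$ intervals of length $O(b)$. Applying this to the chunks just counted and to the long chunks of $R$ completes the proof.
\end{proof}

\subsection{Tapes, Circuits and Space}

\begin{theorem}\label{thm:sound}
Every program of $\PP\emptyset$ is simulated by a Turing machine with overhead $O(\log^2t)$, and every program of $\PP\W$ with overhead $O(\log^7t)$.
\end{theorem}
\begin{proof}
First let $t$ be given. Keep the current state on work tapes, and serve the heap by Proposition~\ref{prop:tapes} with $\lambda=O(\log t)$.

For $\PP\emptyset$ we have $m=O(t)$ and $2^J=O(t)$. Theorem~\ref{thm:local} gives $K=O(1)$ and $\sum_j2^jp_j=O(t\log t)$. Updating the state takes $O(\log t)$ time per step. The total is $O(t\log^2t)$.

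For $\PP\W$, both $m$ and $2^J$ are $O(t\log t)$. Theorem~\ref{thm:shared} gives $K=O(\log^2t)$ and $\sum_j2^jp_j=O(t\log^2t)$. Updating directories takes $O(\log^3t)$ time per step, and address arithmetic takes $O(\log t)$ time per access. The total is $O(t\log^7t)$.

When $t$ is unknown, use the budgets $1,2,4,\dots$ in turn, recording the input as it is read. When a budget runs out, start again with the next one, replaying the recorded input and suppressing the output already produced. The costs form a geometric sum.
\end{proof}

A language decided by a multitape Turing machine in time $T(n)\ge n$ has Boolean circuits of size $O(T\log T)$~\cite{PF79}, and is decidable in space $O(\sqrt{T\log T})$~\cite{Williams25}. With the space hierarchy theorem, this gives the following.

\begin{corollary}
A language decided by a program of $\PP\W$ in $t(n)\ge n$ steps has circuits of size $\tO(t(n))$ and is decidable in space $\tO(\sqrt{t(n)})$. For every $\delta>0$, some language in linear space is decided by no program of $\PP\W$ in $O(n^{2-\delta})$ steps.
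\end{corollary}

\section{Embedding Machine Models}\label{sec:embed}

We now prove the remaining parts of Theorem~\ref{thm:main}. Every program, with or without trees, is simulated by a RAM with polylogarithmic overhead, since a step handles $O(1)$ cells of $O(\log t)$ bits. In the other direction we begin with tapes.

\begin{proposition}\label{prop:tm}
Every Turing machine is simulated with constant overhead by a first-order, tail-recursive program of $\PP\emptyset$. Consequently, every program of $\PP\W$ is simulated by such a program with polylogarithmic overhead.
\end{proposition}
\begin{proof}
Represent each tape by two words, using a fixed number of bits per symbol, and take one definition for each control state. A transition consists of $O(1)$ pops and pushes followed by a tail call, and it uses each word once. The second claim follows from Theorem~\ref{thm:sound}.
\end{proof}

This answers the first question of the introduction. Within polynomial time, neither structural recursion nor ramification causes any further loss.

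\begin{theorem}\label{thm:ram}
Suppose a polytime Turing machine computes a function in $T(x)$ steps on input $x$. Then a term of $\rh\W$ of type $\B^1\lin\B^0$, using only binary words, computes it in $O(T(x)+|x|+1)$ reduction steps. Hence, for every $\alpha\ge1$, terms of $\rh\W$ over words and Turing machines compute the same functions in $\tO(n^\alpha)$ steps.
\end{theorem}
\begin{proof}
We may assume that the machine emits its output backwards. Represent a configuration by a tuple $\vec c$ of words of tier $0$: the control state, the half-tapes, the unread input and the output so far. Let $C=\B^0\lin\cdots\lin\B^0$ be the type of functions from configurations to words.

There is a closed term $L_0=\lambda k.\lambda\vec c.\,N$ of type $C\lin C$ that returns the output if $\vec c$ is final, and otherwise applies $k$ to the next configuration. It needs only conditionals. It needs no contraction, because variables can be passed to the branches as arguments. With $x:\B^1$ free, put
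\[
S_i=\lambda y.\lambda r.\lambda k.\,L_i\,(r\,k),\qquad
L_{i+1}=\lambda k.\lambda\vec c.\ (0x)\llan S_i,S_i,L_i\rran\,k\,\vec c .
\]
Only $x$ is contracted, and the recursion has result type $C\lin C$, of tier $0$. So these terms are in $\rh\W$.

Let $q=|x|+2$. Applying $L_i$ to a value gives a value in one step. The term $L_{i+1}\,k\,\vec c$ takes $O(q)$ steps to compose $q$ copies of $L_i$, and then runs them in order. By induction, $L_i\,k\,\vec c$ does one of two things. It may simulate $q^i$ transitions in $O(q^i)$ steps and then call $k$. Or it may meet a final configuration after $\tau<q^i$ transitions and return the output within $O(\tau+q)$ steps, since at most one copy at each level is left unfinished.

Choose $d$ with $T(x)<q^d$ for all $x$. Apply $L_d$ to a constant function and to the initial configuration, which is obtained by copying $x$ to tier $0$ by recursion. The last claim follows with Theorem~\ref{thm:sound}.
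\end{proof}

\begin{theorem}\label{thm:random}
Every RAM is simulated with overhead $O(\log t)$ in $\PP\emptyset$ with trees. If $\D$ contains a function type, every RAM is simulated with overhead $O(\log^3t)$ in $\PP\D$ without trees.
\end{theorem}
\begin{proof}
Tapes are handled as in Proposition~\ref{prop:tm}. Words can be copied without contraction, in time linear in their length:
\[
\mathbf{Copy}\ \eps\ k=k\,\eps\,\eps,\qquad
\mathbf{Copy}\ (\sigma w)\ k=\mathbf{Copy}\ w\ (\lambda u.\lambda v.\,k\,(\sigma u)\,(\sigma v)).
\]
We leave such copies implicit. Procedures with several results likewise pass them to a continuation.

With trees, store the bit for an address at the node reached by following that address, creating nodes as needed. An access takes the path apart and rebuilds it, in $O(\log t)$ steps and without contraction.

Now let $A\lin C\in\D$. For every type $X$ there are contraction-free terms $\mathbf{In}_X:\B\lin X$ and $\mathbf{Out}_X:X\lin\B$ whose composite returns its argument in $O(1)$ steps. They are the identity for $X=\B$, and
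\[
\mathbf{In}_{X\lin Y}\,w=\lambda z.\,\mathbf{In}_Y\,w,\qquad
\mathbf{Out}_{X\lin Y}\,g=\mathbf{Out}_Y(g\,(\mathbf{In}_X\,\eps)).
\]
A \emph{table} maps each address to a one-letter word, or to $\eps$ if it has no entry. We store tables at type $A\lin C$, converting arguments and results with $\mathbf{In}$ and $\mathbf{Out}$. So tables can be contracted, and we may write them as if their type were $\B\lin\B$.

A \emph{log} is a word coding a list of writes, latest first. The procedure $\mathbf{Table}$ turns a log $u$ into a table. For the empty log it returns $\lambda a.\eps$. Otherwise it makes one pass over $u$. This yields the latest value $e$ written at the empty address, or $\eps$ if there is none. It also yields the logs $u_0,u_1$ of the writes whose addresses begin with $0$ and $1$, with that bit removed. The procedure then computes $g_\sigma=\mathbf{Table}\ u_\sigma$ and returns
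\[
\lambda a.\ \mathsf{case}\ a\ \mathsf{of}\ (e,\ a'.g_0\,a',\ a'.g_1\,a').
\]
For $r$ writes this takes $O((r+1)\log^2t)$ steps, and a lookup takes $O(\log t)$. Let $g\triangleright h$ be the table that copies its argument, consults $g$, and consults $h$ if $g$ has no entry.

The procedure $\mathbf{Run}\ j\ h\ \vec c\ k$, with $j$ in unary, simulates $2^j$ steps from the memory $h$ and the tape configuration $\vec c$. It passes the new tape configuration and the log of these steps to $k$. For $j=0$ it performs one step, treating a missing entry as $0$ and discarding $k$ if the RAM halts. Further,
\begin{align*}
\mathbf{Run}\ (j+1)\ h\ \vec c\ k&=\mathbf{Run}\ j\ h\ \vec c\ \big(\lambda\vec c_1.\lambda u.\
 \mathbf{Run}\ j\ (\mathbf{Table}\ u\triangleright h)\ \vec c_1\ (\lambda\vec c_2.\lambda v.\ k\ \vec c_2\ (v\cdot u))\big),\\
\mathbf{Main}\ j\ h\ \vec c&=\mathbf{Run}\ j\ h\ \vec c\ \big(\lambda\vec c_1.\lambda u.\
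 \mathbf{Main}\ (j+1)\ (\mathbf{Table}\ u\triangleright h)\ \vec c_1\big),
\end{align*}
where $\cdot$ is concatenation. The program calls $\mathbf{Main}$ with $j=0$ and the empty table. Only $h$ is contracted, while $j$ and $u$ are copied.

During the first $t$ simulated steps, $h$ is a chain of $O(\log t)$ tables joined by $\triangleright$, so a read costs $O(\log^2t)$. At most $t/2^j$ calls of $\mathbf{Run}\ j$ are completed, and each causes $O(2^j\log^2t)$ steps of work on its log. Summing over $j$ gives $O(t\log^3t)$.
\end{proof}

It remains to separate the two cases. In the problem \textsc{Lookup}, the input consists of $1^\ell0$, a string $z$ of $n=2^\ell$ bits, and $n$ addresses of $\ell$ bits each. After reading an address $a$, and before reading further, one must write $z_a$. The input has length $N=\Theta(n\log n)$.

\begin{theorem}\label{thm:sep}
\textsc{Lookup} is solved in $\tO(N)$ steps in each system of Theorem~\ref{thm:random}. Every program of $\PP\W$ that solves it takes $\Omega(n^2/\log^7n)$ steps in the worst case.
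\end{theorem}
\begin{proof}
A RAM solves the problem in $O(N)$ steps, which gives the first claim. By Theorem~\ref{thm:sound}, the second follows once we show that a Turing machine needs $\Omega(n^2)$ steps.

A \emph{view} of a Turing machine consists of its control state and the squares within distance $r$ of its heads. There are $2^{O(r+1)}$ views. Take $r=\lfloor\delta n\rfloor$, with $\delta>0$ so small that there are fewer than $2^n$ views for large $n$. Say that a view \emph{determines} $z$ if, for every address $a$, the machine started in that view and fed $a$ writes $z_a$ as its next output, within $r$ steps. A view determines at most one string, so some $z$ is determined by none.

Give this $z$ to the machine. Whenever it is about to read an address, there is an address that it does not answer within $r$ steps. Supply that one. The run then takes more than $nr$ steps.
\end{proof}

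Theorems~\ref{thm:sound}, \ref{thm:random} and~\ref{thm:sep}, with Proposition~\ref{prop:tm} and the remark preceding it, prove Theorem~\ref{thm:main}.

\section{Conclusions}

Over words and with simple types, the line between linear and nonlinear higher-order recursion is the line between sequential and random access. Linear functions give at most a polylogarithmic speed-up over first-order programs, whereas one duplicable function type can give a nearly quadratic one. The distinction between words and trees, found in~\cite{DalLago05} in the presence of contraction and ramification, appears at this finer scale without either.

The separation is for an on-line problem, and we do not prove one for functions on strings. By Theorem~\ref{thm:main}, contraction enlarges the class of functions computable in nearly linear time if and only if RAMs compute more in nearly linear time than Turing machines do. This is the question left open by Gurevich and Shelah~\cite{GS89}.

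We have not tried to optimize the powers of the logarithm, and we do not know whether $\PP\emptyset$ can be simulated on tapes with constant overhead. Data types between words and trees, such as lists of words, are not covered by the dichotomy and may give rise to intermediate speeds.

\end{document}
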